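\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\sh}{sh}

\begin{document}

\title{Piano hinges and scissors congruence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P$ and $Q$ be polytopes with connected interiors in $n$-dimensional
Euclidean space, where $n\geq 2$. A piano-hinged dissection, in the sense of
Frederickson, is a connected assembly of flat pieces that folds into a double
layer covering $P$ and also into a double layer covering $Q$. We prove that
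such a dissection exists if and only if $P$ and $Q$ are scissors congruent.
In particular, any two polygons of the same area have one. We also show that,
for pieces of zero thickness and after adding creases, one can pass from the
first figure to the second by finitely many simple folds, without the assembly
ever crossing itself. The main ingredients are a factorization of rotating
joints into reflections and a thin wire, cut out of the pieces of an ordinary
dissection, that ties these pieces together in both figures.
\end{abstract}

\maketitle

\section{Introduction}

The Bolyai--Gerwien Theorem says that a polygon can be cut into finitely many
pieces which reassemble into any other polygon of the same area;
see~\cite{Bol}. In some classical examples, such as Dudeney's dissection of a
triangle into a square, the pieces can remain attached to each other
throughout. Frederickson has studied three ways of attaching them. A
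\emph{swing hinge} lets two pieces turn in the plane about a common vertex, and
a \emph{twist hinge} lets one of them turn over about a point of a common
edge~\cite{Fre02}. A \emph{piano hinge} runs along a common edge, so that
moving it amounts to folding~\cite{Fre05,Fre06}. A fold puts one piece on top
of another, and so in a piano-hinged dissection each of the two figures is two
levels thick.

For each kind of hinge, one can ask whether the Bolyai--Gerwien Theorem remains
true. For swing hinges the question was answered in~\cite{AACDDK}.

\begin{theorem}[Abbott--Abel--Charlton--Demaine--Demaine--Kominers]
Finitely many polygons of the same area always have a common swing-hinged
dissection. It can be chosen so that it moves between the polygons without
overlaps.
\end{theorem}

That paper also obtains hinged dissections of scissors congruent polyhedra in
$\R^3$. In both cases the pieces turn within the space that contains the
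figures, through whatever angles are needed. A piano hinge is more restrictive:
in each figure, the two pieces lie either side by side or one on top of the
other. Frederickson's book~\cite{Fre06} contains many examples and design
methods, including conversions from twist hinges, but to our knowledge the
general existence problem has remained open. A neighboring problem has a
negative answer. Demaine and Kamata~\cite{DK} have shown that almost all pairs
of convex polyhedra have no common unfolding, although two polyhedral surfaces
of the same area are always related by two steps of cutting and
regluing~\cite{CDDKLUZ}.

In this paper we solve the existence problem for piano hinges in every
dimension.

\begin{theorem}[Piano hinge theorem; see Theorems~\ref{thm_piano}
and~\ref{thm_motion}]
Let $P$ and $Q$ be polytopes with nonempty connected interiors in $\R^n$, where
$n\geq 2$. Then $P$ and $Q$ have a piano-hinged dissection if and only if they
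are scissors congruent. In that case the pieces can be creased so that a finite
sequence of simple folds in $\R^{n+1}$ transforms one figure into the other.
\label{thm_intro}
\end{theorem}

Thus area is the only obstruction in the plane, and volume and the Dehn
invariant are the only obstructions in dimension $3$.

The proof has two steps. We first allow more general joints, at which two
pieces may rotate or reflect about the normal to a common facet. Writing this
isometry as a product of reflections, we replace such a joint by a nest of small
symmetric pieces connected by piano hinges. In the plane, this is a version of
Frederickson's conversion of twist hinges. We then take an arbitrary dissection
and dig two thin channels in its pieces, one of which is continuous in $P$ and
the other in $Q$. A jointed wire lies in the first channel in $P$ and in the
second channel in $Q$, and it holds all the pieces together. The channel that
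is not in use is filled by shorter chains, each attached to a single piece at a
point where the two channels cross. The idea of letting two chains trade places
comes from~\cite{AACDDK}.

The construction does not use any information about the initial dissection. This
is why it applies in dimensions where no explicit dissection procedure is
available.

Section~\ref{sec_review} gives the definitions and the reduction from joints to
hinges. In Section~\ref{sec_proof} we build the wire and prove the existence
theorem. Section~\ref{sec_motion} is devoted to the motion. It follows the
strategy of Demaine, Devadoss, Mitchell and O'Rourke~\cite{DDMO}, which is to
fold both states into one small state.

We leave the following questions open.
\begin{itemize}
\item[(1)] The planar dissections of~\cite{AACDDK} serve any finite number of
polygons, and for two polygons with vertices on a grid they have a
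pseudopolynomial number of pieces. Can the same be achieved with piano hinges?
\item[(2)] Our motion treats the two levels as infinitely thin. Like the motion
in~\cite{AACDDK}, it also uses auxiliary hinges that have the same position in
both figures. Can one do without these hinges, or allow positive thickness?
\end{itemize}

\section{Review of piano hinges and the basic reduction}
\label{sec_review}

Let $V$ be a Euclidean space of dimension $n\geq 2$. We write $s_H$ for the
reflection in an affine hyperplane $H$, and $A^\circ$ for the interior of a set
$A$. A \emph{polytope} is a finite union of $n$-dimensional convex polytopes.
For polytopes $A$ and $B$, we denote by $A-B$ the closure of $A\setminus B$.
A \emph{dissection} of a polytope expresses it as a finite union of polytopes
with disjoint interiors. Two polytopes $P$ and $Q$ are \emph{scissors
congruent} if there are dissections $P=\bigcup_i A_i$ and
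$Q=\bigcup_i f_i(A_i)$, where the $f_i$ are isometries.

For $A\subset V$ we set $\wh A=A\times\{+1,-1\}$, and we call the second
coordinate the \emph{level}. An isometry $g$ of $V$ acts on $\wh V$ by
\[g(x,\epsilon)=(g(x),\det(g)\epsilon).\]
This describes the orientation-preserving motion
$(x,z)\mapsto(g(x),\det(g)z)$ of $V\times\R$, acting on two thin layers just
above and just below $V\times\{0\}$. In particular, the reflection $s_H$ acts as
the half-turn about $H\times\{0\}$.

A \emph{two-level polytope} is a set
$X=(X_+\times\{+1\})\cup(X_-\times\{-1\})$, where $X_+$ and $X_-$ are possibly
empty polytopes. Differences and dissections are taken level by level. The
\emph{shadow} of $X$ is the open set $\sh(X)=X_+^\circ\cup X_-^\circ$, and $X$
is a \emph{piece} if its shadow is nonempty and connected. In other words, a
piece holds together when its two levels are glued wherever they overlap.

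\begin{definition}
A \emph{two-level dissection} of $P$ and $Q$ is a finite family of pieces $X_i$
and isometries $g_i$ such that $\wh P=\bigcup_i X_i$ and
$\wh Q=\bigcup_i g_i(X_i)$ are dissections. We call $g_i$ the \emph{motion}
of~$X_i$.

Two pieces $X_i$ and $X_j$ are joined by a \emph{piano hinge} along a hyperplane
$H$ if $g_j=g_is_H$ and if there are a level $\epsilon$ and an open half-ball
$B$, with flat face in $H$, such that $X_i$ contains $B\times\{\epsilon\}$ and
$X_j$ contains one of the two sets
\begin{equation}
s_H(B)\times\{\epsilon\},\qquad B\times\{-\epsilon\}.
\label{eq_hinge}
\end{equation}
The dissection is \emph{piano-hinged} if the piano hinges form a connected graph
on the set of pieces.
\end{definition}

The two sets in~\eqref{eq_hinge} are exchanged by $s_H$. So near the hinge, the
pieces lie side by side in one figure and on top of each other in the other
figure. For $n=2$ this is the notion of~\cite{Fre05,Fre06}, except that we
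postpone the question of collisions to Section~\ref{sec_motion}.

We shall often remove small parts from a piece. Suppose that $Z\subset X$ are
two-level polytopes, and that each point of $\sh(X)$ that lies in exactly one of
$Z_+$ and $Z_-$ belongs to $X_+^\circ\cap X_-^\circ$. Then
\begin{equation}
\sh(X-Z)=\sh(X)\setminus(Z_+\cap Z_-).
\label{eq_shadow}
\end{equation}

\begin{lemma}
Let $U$ be the shadow of a piece and let $o_1,\ldots,o_k$ be distinct points of
$V$. If $K_j$ is a compact set that is star-shaped with respect to $o_j$, and if
the diameters of the $K_j$ are small enough, then $U\setminus\bigcup_jK_j$ is
nonempty and connected.
\label{lem_star}
\end{lemma}

\begin{proof}
Choose open balls $B_j$ centered at the points $o_j$, with disjoint closures,
such that $U$ agrees on the closure of $B_j$ with a cone with apex $o_j$.
Suppose that $K_j\subset B_j$. Pushing points radially out of the balls gives
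deformation retractions of both $U\setminus\{o_1,\ldots,o_k\}$ and
$U\setminus\bigcup_jK_j$ onto $U\setminus\bigcup_jB_j$. The first of these sets
is nonempty and connected because $n\geq 2$.
\end{proof}

A \emph{port} is a pair $(o,\nu)$, where $o$ is a point and $\nu$ is a unit
vector. The hyperplane $o+\nu^\perp$ divides a small ball centered at $o$ into
two open half-balls. The one into which $\nu$ points is \emph{in front of} the
port, and the other is \emph{behind} it. Statements about these half-balls are
meant for all sufficiently small radii. Isometries act on ports in the obvious
way.

\begin{definition}
Let $X$ and $Y$ be pieces of a two-level dissection, with motions $g$ and $h$.
A \emph{joint} between them is a port $(o,\nu)$ such that:
\begin{itemize}
\item[(a)] $g(o,\nu)=h(o,\nu)$;
\item[(b)] one of the pieces contains one of the two half-balls on both levels,
and the other piece contains the other half-ball on at least one level.
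\end{itemize}
\end{definition}

\begin{proposition}
Suppose that $P$ and $Q$ have a two-level dissection whose pieces are connected
by a family of joints located at distinct points. Then $P$ and $Q$ have a
piano-hinged dissection.
\label{prop_joints}
\end{proposition}

\begin{proof}
We may assume that the joints form a tree. We treat them one at a time, working
in disjoint balls about their points.

Let $(o,\nu)$ be a joint between pieces $X$ and $Y$ with motions $g$ and $h$.
We may assume that $X$ contains the half-ball in front of the port on both
levels. The isometry $g^{-1}h$ fixes the line $o+\R\nu$ pointwise. Hence
$h=gs_1\cdots s_k$, where $0\leq k\leq n-1$ and $s_j$ is the reflection in a
hyperplane $H_j$ containing this line. Put $u_j=gs_1\cdots s_j$ and $Z_0=X$.

For $j=1,\ldots,k$ in turn, choose orthonormal coordinates with origin $o$ in
which $\nu=e_n$ and $H_j=\{x_1=0\}$. Choose a small $r_j>0$ and set
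\begin{align*}
D_j&=[-r_j,r_j]^{n-1}\times[0,r_j],\\
T_j&=[0,r_j]\times[-r_j,r_j]^{n-2}\times[0,2r_j],\\
Z_j&=\big((D_j\cup T_j)\times\{+1\}\big)\cup
     \big((D_j\cup s_j(T_j))\times\{-1\}\big).
\end{align*}
Then $Z_j$ is a piece, it satisfies $s_j(Z_j)=Z_j$, and it contains a half-ball
in front of the port on both levels. We take $r_j$ so small that
$D_j\cup T_j\cup s_j(T_j)$ has diameter less than half the radius of such a
half-ball for $Z_{j-1}$. The two levels of $Z_j$ intersect in
$D_j\cup(T_j\cap H_j)$, which is star-shaped with respect to $o$. So
by~\eqref{eq_shadow} and Lemma~\ref{lem_star}, we may also assume that
$X_{j-1}=Z_{j-1}-Z_j$ is a piece. Finally, put $X_k=Z_k$.

Replace $X$ by the pieces $X_0,\ldots,X_k$, with motions $u_0,\ldots,u_k$.
Since $s_j(Z_j)=Z_j$, we have dissections
\[u_{j-1}(Z_{j-1})=u_{j-1}(X_{j-1})\cup u_j(Z_j)\qquad(1\leq j\leq k).\]
Thus the sets $u_j(X_j)$ dissect $g(X)$, and we still have a two-level
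dissection of $P$ and $Q$.

Let $B\subset T_j$ be a small half-ball centered at $o+\frac32r_j\nu$ with flat
face in $H_j$. Then $X_j$ contains $B\times\{+1\}$ and $X_{j-1}$ contains
$B\times\{-1\}$. As $u_j=u_{j-1}s_j$, these two pieces are joined by a piano
hinge. The pieces $X_k$ and $Y$ have the same motion $h$, and on one level their
union contains a neighborhood of $o$. We merge them into a single piece. The
joint has now been replaced by a path of piano hinges, and the other joints and
hinges are unaffected.
\end{proof}

\section{A proof of the piano hinge theorem}
\label{sec_proof}

\begin{theorem}[The Piano Hinge Theorem]
Let $P$ and $Q$ be polytopes in $V$ with nonempty connected interiors. The
following conditions are equivalent:
\begin{itemize}
\item[(i)] $P$ and $Q$ are scissors congruent;
\item[(ii)] $P$ and $Q$ have a two-level dissection;
\item[(iii)] $P$ and $Q$ have a piano-hinged dissection.
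\end{itemize}
\label{thm_piano}
\end{theorem}

The proof comes after two lemmas. We first record a consequence.

\begin{corollary}
Two polygons with connected interiors have a piano-hinged dissection if and only
if they have the same area. Two polyhedra in $\R^3$ with connected interiors
have one if and only if they have the same volume and the same Dehn invariant.
\label{cor_low}
\end{corollary}

\begin{proof}
These conditions characterize scissors congruence, by the Bolyai--Gerwien
Theorem and by the theorems of Dehn and Sydler; see~\cite{Bol,Syd}.
\end{proof}

\begin{remark}
The hypothesis on the interiors is necessary, since two pieces joined by a piano
hinge lie over the same component of $P^\circ$, and likewise of $Q^\circ$. The
number of levels cannot be lowered either. With one level every hinge would be
flat in both figures, so $P$ and $Q$ would be congruent.
\end{remark}

For the two lemmas we fix dissections
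\begin{equation}
P=A_0\cup\cdots\cup A_m,\qquad Q=f_0(A_0)\cup\cdots\cup f_m(A_m),
\label{eq_dissection}
\end{equation}
where the $A_i$ are convex, $m\geq 1$, and $P^\circ$ and $Q^\circ$ are
connected. An \emph{arc} is an injective polygonal path parametrized by length.
It \emph{bends} at the points where its direction changes. The first lemma draws
the two channels.

\begin{lemma}
There exist an integer $N$, a length $\ell>0$, a permutation $\pi$ of
$\{1,\ldots,N\}$ and, for each $1\leq t\leq N$, an index $i(t)$ and two arcs
$\alpha_t,\beta_t:[0,\ell]\to A_{i(t)}$ with the following properties.
\begin{itemize}
\item[(a)] The arcs $\alpha_t$, for $t=1,\ldots,N$, are the consecutive parts of
an arc in $P$. The arcs $f_{i(\pi(t))}\circ\beta_{\pi(t)}$, for $t=1,\ldots,N$,
are the consecutive parts of an arc in $Q$. Neither of these two arcs bends
where two parts meet.
\item[(b)] The arcs $\alpha_t$ and $\beta_t$ can meet the boundary of $A_{i(t)}$
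only at their endpoints. They do so perpendicularly, in the relative interior of
a facet.
\item[(c)] If $i(t)=i(t')$, then $\alpha_t$ and $\beta_{t'}$ have finitely many
common points, called \emph{crossings}, and they are perpendicular at each of
them. Moreover, $\alpha_t(\ell/2)=\beta_t(\ell/2)$ for every $t$.
\item[(d)] Let $S\subset(0,\ell)$ be the set of parameters at which one of the
$2N$ arcs bends. At each parameter in $S$, exactly one of them bends. No arc is
at one of its crossings at a parameter in $S\cup\{0,\ell\}$.
\item[(e)] For every $0\leq i\leq m$ there is a $t$ such that $i(t)=i$ and
$\pi(t)=t$.
\end{itemize}
\label{lem_arcs}
\end{lemma}

\begin{proof}
A connected open subset of $V$ remains connected when we remove finitely many
disjoint arcs contained in it, and also when we remove finitely many convex sets
of dimension at most $n-2$. So, given disjoint segments in such a set, we can
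draw an arc that runs through them in any prescribed order.

\emph{Step 1: drawing two arcs.}
Choose points $x_i\in A_i^\circ$. Draw an arc $\alpha$ in $P^\circ$ that starts
just before $x_0$, passes straight through $x_0,\ldots,x_m$ in this order, and
ends just after $x_m$. We make it avoid the faces of the $A_i$ of codimension at
least $2$, and cross their facets perpendicularly and finitely often. The facets
cut $\alpha$ into subarcs, which we call its \emph{chords}. For $1\leq j\leq m$,
the \emph{$j$th stage} of $\alpha$ is its open subarc between $x_{j-1}$ and
$x_j$.

Draw an arc $\beta$ in $Q^\circ$ with the same properties with respect to the
polytopes $f_i(A_i)$ and the points $f_i(x_i)$. We use $f_i^{-1}$ to view its
chords in $f_i(A_i)$ as arcs in $A_i$. A \emph{crossing} is a common point of a
chord of $\alpha$ and a chord of $\beta$ that lie in the same $A_i$. By
prescribing short segments of $\beta$, we arrange that every stage of $\beta$
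crosses every chord and every stage of $\alpha$. By general position, we may
assume that there are finitely many crossings, that they lie in the interiors of
the $A_i$, and that they are not vertices of either arc.

\emph{Step 2: adding crossings.}
Suppose that a chord of $\beta$ in $A_i$ has no crossing. Choose a point $y$
inside one of its edges. Since $\alpha$ passes through $x_i$, there is an arc in
$A_i^\circ$ from $y$ to a stage of $\alpha$ that meets $\alpha$ only at its last
point. We may assume that this point is neither a crossing nor a vertex. Replace
a short segment of $\alpha$ around it by a detour that follows this arc closely,
passes through $y$, and returns. This keeps the old crossings and creates no new
chord. Repeating the operation in general position, we obtain a crossing on
every chord of both arcs. We then shorten the arcs so that neither has a
crossing before $x_0$ or after $x_m$.

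Near a crossing, the two arcs are segments that span a plane. By modifying
$\alpha$ in a small disc of this plane, we can make the crossing perpendicular.
If it is not one of the $x_i$, we can also replace it by any odd number of
perpendicular crossings. Let $M$ be the total number of chords. We may thus
assume that all crossings are perpendicular, and that every stage of $\alpha$
crosses every stage of $\beta$ at least $M$ times.

\emph{Step 3: cutting the arcs.}
We select some crossings and call them \emph{hubs}. First select
$x_0,\ldots,x_m$ and one crossing on each chord. Then select further crossings
until every stage of $\alpha$ has exactly $M$ hubs in common with every stage of
$\beta$. Each stage now contains $mM$ hubs. Hence $x_i$ is hub number
$1+i(mM+1)$ along both arcs.

Number the hubs $1,\ldots,N$ along $\alpha$, and let $\pi(t)$ be the number of
the $t$th hub along $\beta$. Cut both arcs into their chords. Cut these further,
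at points that are neither crossings nor vertices, so that each part contains
exactly one hub. Let $\alpha_t$ and $\beta_t$ be the two parts through hub $t$,
and let $A_{i(t)}$ be the polytope that contains them. Properties (a), (b), (e)
and the first sentence of (c) now hold.

\emph{Step 4: adjusting the lengths.}
On each of the $2N$ arcs, mark the endpoints and all its crossings. Mark further
points inside edges until every arc has the same odd number $2q+1$ of marked
points, with its hub as the middle one. Call the subarc between two consecutive
marked points a \emph{stretch}. Let $L$ be greater than the length of every
stretch. A short segment inside an edge can be replaced by a zigzag of any
greater length, within a small ball in the relevant $A_i^\circ$ that meets no
other edge. In this way we give every stretch the length $L$. Put $\ell=2qL$.
The hubs now have parameter $\ell/2$, all crossings have parameters in
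$\{L,2L,\ldots,\ell-L\}$, and no arc bends at a multiple of $L$.

It remains to keep the parameters of the bends distinct. Lengthen the stretches
one at a time, each by two zigzags, one near either end. By varying how the
extra length is shared between the zigzags, we translate the parameters of all
the old bends of the stretch. After that, sliding either zigzag along its edge
translates the parameters of its own bends and changes no others. So we can
avoid the finitely many parameters already used. This proves (c) and (d).
\end{proof}

The second lemma provides a single chain of blocks that can be laid along any
one of these arcs. A \emph{block} is a piece with two distinguished ports, its
\emph{entrance} and its \emph{exit}, that contains on at least one level the
half-ball in front of its entrance and the half-ball behind its exit. It is
\emph{thick} if its two levels are equal.

\begin{lemma}
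There are blocks $W_1,\ldots,W_p$ and, for each of the $2N$ arcs $\gamma$ of
Lemma~\ref{lem_arcs}, isometries $\phi_1^\gamma,\ldots,\phi_p^\gamma$ such that
the blocks $W_k^\gamma=\phi_k^\gamma(W_k)$ have the following properties.
\begin{itemize}
\item[(i)] The entrance of $W_1^\gamma$ is $(\gamma(0),\gamma'(0))$, the exit of
$W_k^\gamma$ is the entrance of $W_{k+1}^\gamma$ for $k<p$, and the exit of
$W_p^\gamma$ is $(\gamma(\ell),\gamma'(\ell))$. The blocks $W_1$ and $W_p$ are
thick, and so is at least one of any two consecutive blocks.
\item[(ii)] For each $i$, the blocks $W_k^{\alpha_t}$ and $W_k^{\beta_t}$ with
$i(t)=i$, together with one further piece $R_i$, form a dissection of
$\wh{A_i}$.
\item[(iii)] There is an index $k_0$ such that, for every $t$, we have
$\phi_{k_0}^{\beta_t}=s_t\phi_{k_0}^{\alpha_t}$ for a reflection $s_t$. This
reflection fixes two ports $\omega_t^+$ and $\omega_t^-$. The half-balls in
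front of these ports lie in $R_{i(t)}$ on both levels. The half-balls behind
them lie in $W_{k_0}^{\alpha_t}$ on level $+1$ and in $W_{k_0}^{\beta_t}$ on
level $-1$. The points of the $2N$ ports $\omega_t^\pm$ are distinct and lie on
none of the arcs.
\end{itemize}
\label{lem_blocks}
\end{lemma}

\begin{proof}
For $\sigma\in S$, let $2\theta_\sigma\in(0,\pi)$ be the angle between the
incoming and outgoing directions of the unique arc that bends at $\sigma$. Fix
$c$ greater than all the numbers $\tan\theta_\sigma$. Let $\delta>0$ be small,
identify $V$ with $\R^n$, and put $I=[-\delta,\delta]^{n-1}$. We divide
$[0,\ell]$ into intervals and use blocks of three kinds.

\emph{Caps.} To each of $[0,\delta]$ and $[\ell-\delta,\ell]$ we assign the box
$[0,\delta]\times I$ on both levels, with entrance $(0,e_1)$ and exit
$(\delta e_1,e_1)$. We place its axis along the corresponding segment of
$\gamma$.

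\emph{Elbows.} For $\sigma\in S$, put
$\nu=\cos(\theta_\sigma)e_1+\sin(\theta_\sigma)e_2$ and
\[E_\sigma=\{x\in[-c\delta,\infty)\times I : \langle x,\nu\rangle\leq 0\}.\]
To $[\sigma-c\delta,\sigma]$ we assign the block $\wh{E_\sigma}$, with entrance
$(-c\delta e_1,e_1)$ and exit $(0,\nu)$. To $[\sigma,\sigma+c\delta]$ we assign
a second copy, with entrance $(0,-\nu)$ and exit $(-c\delta e_1,-e_1)$.

Let $a$ and $b$ be the incoming and outgoing directions of $\gamma$ at $\sigma$.
Place the first block by an isometry $\phi$ that takes $(0,e_1)$ to
$(\gamma(\sigma),a)$. If $a\neq b$, we also require that it take $\nu$ to
$(a+b)/\|a+b\|$, which is possible by the choice of $\theta_\sigma$. Place the
second block by $\iota\phi$, where $\iota$ is the reflection in the hyperplane
$\gamma(\sigma)+(a+b)^\perp$ if $a\neq b$, and the symmetry with center
$\gamma(\sigma)$ if $a=b$. In both cases $\iota$ reverses the image of $\nu$ and
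takes $-a$ to $b$. So the two blocks lie on opposite sides of a hyperplane, the
exit of the first is the entrance of the second, and the exit of the second is
$(\gamma(\sigma+c\delta),b)$.

\emph{Rods.} To each remaining interval, of length $\lambda$ say, we assign the
box $[0,\lambda]\times I$ on level $+1$ only, with entrance $(0,e_1)$ and exit
$(\lambda e_1,e_1)$. We place its axis along the corresponding segment of
$\gamma$. As $n\geq 2$, we can prescribe the determinant of this isometry. We
take it to be $+1$ for the arcs $\alpha_t$ and $-1$ for the arcs $\beta_t$. The
rods of the first family then lie on level $+1$, and those of the second family
on level $-1$.

The parameter $\ell/2$ is not in $S$, so it lies inside the interval of a rod
$W_{k_0}$. Take the corresponding point of its axis as origin, and enlarge this
rod, on level $+1$, by the polytope
\[D=\{x : |x_1|+|x_2|\leq 4\delta,\ |x_j|\leq\delta\text{ for }j\geq 3\}.\]
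Let $v=\alpha_t(\ell/2)=\beta_t(\ell/2)$, and let $a$ and $b$ be the directions
of $\alpha_t$ and $\beta_t$ there. They are perpendicular. Choose
$\phi_{k_0}^{\alpha_t}$ of determinant $+1$, taking $0$ to $v$, $e_1$ to $a$ and
$e_2$ to $\pm b$. Let $s_t$ be the reflection in $v+(a-b)^\perp$, and set
$\phi_{k_0}^{\beta_t}=s_t\phi_{k_0}^{\alpha_t}$. This places the rod along
$\beta_t$ on level $-1$, as required. The two images of $D$ in $V$ coincide.

Property (i) is clear from the construction. For small $\delta$, the blocks lie
in the correct $\wh{A_i}$ by Lemma~\ref{lem_arcs}(b). Blocks of the same family
have disjoint interiors by Lemma~\ref{lem_arcs}(a) and the choice of $c$. Blocks
of different families can meet only near a crossing. By Lemma~\ref{lem_arcs}(d)
both are then rods, and so they lie on different levels.

Let $R_i$ be what remains of $\wh{A_i}$. The points of $A_i$ that are covered by
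blocks on both levels belong to caps, elbows, images of $D$, or intersections of
two boxes at a crossing. They form compact sets of diameter $O(\delta)$, each of
which is star-shaped with respect to a crossing or to a point $\gamma(\sigma)$
with $\sigma\in S\cup\{0,\ell\}$. These centers do not depend on $\delta$.
By~\eqref{eq_shadow} and Lemma~\ref{lem_star}, the set $R_i$ is a piece when
$\delta$ is small. This proves (ii).

Finally, with $v$, $a$ and $b$ as in the definition of $s_t$, put
\[\omega_t^\pm=\big(v\pm2\delta(a+b),\ \pm(a+b)/\sqrt2\big).\]
These ports are fixed by $s_t$. Each consists of the center of a facet of the
image of $D$ and the outer normal of that facet. Their points are at distance
$2\delta$ from both axes, in the plane of these axes, and hence outside both
boxes. This proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_piano}]
Clearly (iii) implies (ii). If (ii) holds, then $2[P]=2[Q]$ in the scissors
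congruence group of $V$. This group is a real vector space, and two polytopes
with the same class in it are scissors congruent; see~\cite{Had,Sah}. Hence (i)
holds.

Now assume (i). After subdividing, we have dissections as
in~\eqref{eq_dissection}, and we apply Lemmas~\ref{lem_arcs}
and~\ref{lem_blocks}. We dissect $\wh P$ into the following pieces:
\begin{itemize}
\item[--] the pieces $R_i$, with motions $f_i$;
\item[--] the \emph{wire blocks} $W_k^{\alpha_t}$, with motions
$f_{i(\pi(t))}\,\phi_k^{\beta_{\pi(t)}}(\phi_k^{\alpha_t})^{-1}$;
\item[--] the \emph{filling blocks} $W_k^{\beta_t}$, with motions
$f_{i(t)}\,\phi_k^{\alpha_t}(\phi_k^{\beta_t})^{-1}$.
\end{itemize}
Since $\pi$ is a permutation, their images are the sets $f_i(R_i)$,
$f_{i(t)}(W_k^{\beta_t})$ and $f_{i(t)}(W_k^{\alpha_t})$, each occurring once.
These dissect $\wh Q$ by Lemma~\ref{lem_blocks}(ii). So we have a two-level
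dissection, and we exhibit four kinds of joints in it.

First, consider two consecutive blocks along one arc. They are sent to
consecutive blocks along one arc in $Q$, with entrances going to entrances and
exits to exits. So their motions agree on their common port. This port is a
joint by Lemma~\ref{lem_blocks}(i).

Second, for $t<N$, the exit of $W_p^{\alpha_t}$ is the entrance of
$W_1^{\alpha_{t+1}}$. By Lemma~\ref{lem_arcs}(a), the same is true of their
images in $\wh Q$. Both blocks are thick, so this port is a joint. Hence all the
wire blocks are connected to each other.

Third, the filling block $W_{k_0}^{\beta_t}$ has motion $f_{i(t)}s_t$. By
Lemma~\ref{lem_blocks}(iii), the port $\omega_t^+$ is a joint between this block
and $R_{i(t)}$. Hence every filling block is connected to one of the $R_i$.

Fourth, given $i$, Lemma~\ref{lem_arcs}(e) provides $t$ with $i(t)=i$ and
$\pi(t)=t$. The wire block $W_{k_0}^{\alpha_t}$ then has motion $f_is_t$, and
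$\omega_t^-$ is a joint between this block and $R_i$. Hence every $R_i$ is
connected to the wire.

These joints connect all the pieces, and they are located at distinct points.
Proposition~\ref{prop_joints} now gives (iii).
\end{proof}

\section{The folding motion}
\label{sec_motion}

A piano-hinged dissection specifies two positions of an assembly, but its pieces
may obstruct each other on the way from one to the other. In this section we
remove the obstruction by adding creases. As is customary in the theory of paper
folding, the material has zero thickness, and parts of it may touch but may not
pass through each other.

A \emph{sheet} is a connected assembly of finitely many rigid convex
$n$-dimensional polytopes, called \emph{panels}. The panels are attached in
pairs along $(n-1)$-dimensional parts of their facets, called \emph{seams},
about which they can turn. A \emph{state} of the sheet is a placement of the
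panels in $V\times\R$ that respects the seams, together with a stacking order
for panels that overlap in a common hyperplane.

We use the following version of the simple folds of~\cite{ABDDMSS}. A
\emph{simple fold} rotates a set of panels rigidly about an $(n-1)$-dimensional
affine subspace, its \emph{axis}, while the other panels stay fixed. We require
that:
\begin{itemize}
\item[(a)] the moving panels lie in one half-hyperplane bounded by the axis, and
all seams between moving and fixed panels lie on the axis;
\item[(b)] except at the first and last instants, moving and fixed panels meet
only on the axis;
\item[(c)] at the first and last instants, the stacking order of a moving and a
fixed panel agrees with the side on which the moving panel leaves or arrives.
\end{itemize}
The other stacking orders do not change. A simple fold preserves the cyclic
order of the panels around each point of the axis, so it creates no crossing.

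Suppose that the pieces of a two-level dissection of $P$ and $Q$ have been cut
into convex polytopes, each on one level. We then obtain two placements of these
polytopes in $V\times\{0\}$, covering $P$ and $Q$ respectively, with level $+1$
stacked above level $-1$. We call them the \emph{$P$-state} and the
\emph{$Q$-state}.

\begin{theorem}
The pieces of any piano-hinged dissection of $P$ and $Q$ can be cut into the
panels of a sheet, each of whose seams lies within a piece or on a piano hinge,
so that the following holds. A finite sequence of simple folds, followed by a
rigid motion of the whole sheet, takes the $P$-state to the $Q$-state.
\label{thm_motion}
\end{theorem}

Together with Theorem~\ref{thm_piano}, this gives Theorem~\ref{thm_intro}. With
Corollary~\ref{cor_low}, it gives the following planar statement.

\begin{corollary}
Given two polygons of the same area with connected interiors, there is a sheet
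of rigid panels that passes by simple folds in $\R^3$ from a double layer
covering the first polygon to a double layer covering the second.
\end{corollary}

We need two lemmas. In the first one, a seam is \emph{flat} in a state if its
two panels lie side by side on one level, and \emph{folded} if they lie on top
of each other.

\begin{lemma}
The pieces of a piano-hinged dissection can be cut into convex one-level
polytopes, called \emph{cells}, and the cells can be attached along a tree of
seams, so that the following statements hold for some $r>0$.
\begin{itemize}
\item[(i)] Each seam lies within a piece or on a piano hinge. In each of the two
states, the seams are disjoint and each is flat or folded.
\item[(ii)] Each seam is an $(n-1)$-dimensional cube of side $\rho=r/(3\sqrt n)$.
The ball of radius $r$ about its center meets each of its two cells in a
half-ball.
\item[(iii)] For two different seams of one cell, the ball about the first meets
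neither the ball about the second nor the hyperplane of the second.
\end{itemize}
\label{lem_tree}
\end{lemma}

\begin{proof}
Choose a connected finite family of piano hinges. Cut both levels of $\wh P$
along the hyperplanes of these hinges and along the facet hyperplanes of both
levels of all the pieces. Each resulting cell lies in one piece and is a closed
chamber of this arrangement, placed on one level. Call two cells of the same
piece adjacent if they share a facet on one level, or if they lie over the same
chamber. A generic path in the shadow of a piece shows that its cells are
connected by these adjacencies. Each of the chosen hinges also makes two cells
adjacent, so we obtain a connected graph.

Take a spanning tree. For each of its edges choose a point in the relative
interior of a common facet of the two chambers, on the hinge if the edge comes
from a hinge. For generic choices, these points are distinct in both states.
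Now slice each cell by parallel hyperplanes of generic direction, so that each
slice contains at most one of the points chosen on that cell. Attach consecutive
slices at a generic point of their common facet. The slices are our cells. They
form a tree, and the attachment points of each one lie in the relative interiors
of distinct facets. Small cubes about these points are the required seams.
\end{proof}

For a closed half-space $F$ of $\R^n$, the \emph{folding onto $F$} is the map
that fixes $F$ and reflects its complement in the boundary of $F$.

\begin{lemma}
Let $K$ be a compact subset of $\{x\in\R^n : x_n\geq 0\}$ and let $\rho>0$.
There is a finite sequence of foldings, onto half-spaces whose interiors contain
$[-\rho/2,\rho/2]^{n-1}\times\{0\}$, that takes $K$ into
$[-2\rho,2\rho]^{n-1}\times[0,2\rho]$. Moreover, whenever one of these foldings
moves a point of the current image of $K$, the point lands in $\{x_n>0\}$.
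\label{lem_collapse}
\end{lemma}

\begin{proof}
First fold once onto each of the half-spaces $\{\pm x_j\leq\rho+x_n\}$ with
$j<n$. These foldings increase the last coordinate of every point that they
move. Afterwards, a point of the image with $x_n=0$ has never been moved, so it
satisfies $|x_j|\leq\rho$ for all $j<n$.

Next, for each $j<n$, fold alternately onto $\{x_j\leq2\rho\}$ and
$\{x_j\geq-2\rho\}$. After finitely many steps the image satisfies
$|x_j|\leq 2\rho$. These foldings change no other coordinate, and they move only
points with $x_n>0$.

Finally, as long as the maximum $h$ of $x_n$ on the image exceeds $2\rho$, fold
onto $\{x_n\leq 2h/3\}$. The points that move land in $\{x_n\geq h/3\}$, and the
new maximum is at most $2h/3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_motion}]
Take the tree of Lemma~\ref{lem_tree} and choose a root. The \emph{outer face} of
a cell is its upper face if the cell is on level $+1$, and its lower face
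otherwise. The other face is its \emph{inner face}. A motion changes the level
of a cell exactly when it turns the cell over, so the outer face is the same in
the two states. We shall fold each of the two states into one and the same
state, up to a rigid motion. As the reverse of a simple fold is a simple fold,
this will prove the theorem.

Start from either state. We treat the cells other than the root in a fixed
order, with children before parents, and we maintain the following conditions.
\begin{itemize}
\item[--] The untreated cells are in their original positions.
\item[--] A treated cell with an untreated parent forms, together with its
descendants, a flat \emph{packet}. The arrangement of this packet relative to
the panel that carries its seam to the parent does not depend on the starting
state.
\item[--] The packet lies over the half-ball of the parent at this seam. It lies
against the outer face of the parent if the seam was flat in the starting state,
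and against the inner face if the seam was folded.
\end{itemize}
In the last case the packet lies within the place that the child has vacated.

Let $C$ be the next cell, and let $H\subset V$ be the hyperplane of the seam
between $C$ and its parent. The cell $C$ carries the packets of all its
children. We make four moves.

\emph{Lifting.} Turn $C$ and its packets about $H$ through a right angle, towards
the outer side of $C$. The only fixed material that can overlap $C$ consists of
untreated cells on the other level and of packets on their outer faces. All of
it lies on the inner side of $C$, and none of it overlaps a packet on the inner
face of $C$. During the motion, the moving points outside $H$ stay outside
$V\times\{0\}$, which contains all the fixed material. So this is a simple fold.
The cell $C$ now stands in the vertical hyperplane $H\times\R$.

\emph{Turning the packets.} Turn each packet on the inner face of $C$ about its
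seam through the angle $2\pi$, around the boundary of $C$, onto the outer face.
The packet stays in the ball of radius $r$ of $V\times\R$ about the center of
its seam. By Lemma~\ref{lem_tree}, this ball misses $V\times\{0\}$ and the other
packets, and it meets $C$ in a half-ball. So this is a simple fold. All the
packets of $C$ are now on its outer face, whichever state we started from.

\emph{Collapsing.} Choose coordinates on $H\times\R$ in which the seam between
$C$ and its parent is $[-\rho/2,\rho/2]^{n-1}\times\{0\}$ and in which $x_n$
measures, on $C$, the distance from $V\times\{0\}$. We use the same coordinates
relative to $C$ for both starting states. Apply Lemma~\ref{lem_collapse} to $C$.
For each of its half-spaces $F$, crease all the layers standing in $H\times\R$
along the boundary of $F$. Then turn everything outside $F$ through the angle
$\pi$, towards the side to which the outer face of $C$ pointed after lifting.
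The seam to the parent does not move.

Between the first and last instants of such a turn, a moving point outside the
axis is outside $H\times\R$. Its coordinate $x_n$ is a strict convex combination
of its initial value, which is nonnegative, and its final value, which is
positive. So the point is also outside $V\times\{0\}$, and the turn is a simple
fold. At the end, $C$ and its descendants form a packet within distance
$2\rho\sqrt n<r$ of the center of the seam. This packet, and the creases that we
have made, do not depend on the starting state.

\emph{Laying down.} If the seam was flat, continue the initial rotation about
$H$ through a second right angle, which lays the packet on the outer face of the
parent. If it was folded, reverse the initial rotation, which lays the packet on
the inner face. The face in question is uncovered at that place, so this is a
simple fold. The three conditions are restored.

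When only the root is left, we turn its packets onto its outer face as in the
second move. Up to a rigid motion, the resulting state does not depend on the
starting state. The finitely many creases made along the way cut the cells into
convex panels, and these panels form the required sheet.
\end{proof}

\end{document}
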